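\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\DeclareMathOperator{\Var}{Var}

\title{A short proof of consistent variance estimation\\ for the Hirsch index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When the citation counts of a scholar are modelled as a random sample, the Hirsch index is a statistic whose variance has to be estimated. Pratelli, Baccini, Barabesi and Marcheselli gave an asymptotic formula for this variance and a consistent nonparametric estimator of it, under a local regularity condition which allows integer-valued counts.

We give a short elementary proof of their theorem under the same condition. Their estimator is a bootstrap variance, and one argument shows that the Hirsch index, in the sample and in a resample alike, is close in quadratic mean to a linear function of a single count. Both assertions then follow from the formula for the variance of a binomial law. No normal approximation is needed, and consistency is obtained in mean as well as in probability.
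\end{abstract}

\noindent{\small\textit{AMS subject classifications.} Primary 62G05; secondary 62G09, 62G20.\\
\textit{Keywords.} Hirsch index, variance estimation, bootstrap, Bahadur representation.}

\section{Introduction}

The $h$-index of Hirsch (2005) is the largest integer $h$ such that a scholar has $h$ papers with at least $h$ citations each. Since it is widely used to compare scholars, it matters how much of an observed difference may be due to chance.

Beirlant and Einmahl (2010) treated the index as an estimator of a functional of the citation law, and proved its asymptotic normality for suitably regular continuous laws. Pratelli, Baccini, Barabesi and Marcheselli (2012) considered general laws, including those supported by the integers. Their main result (Theorem 4.3; all our references are to the arXiv version) identifies the asymptotic variance of the index and states that a plug-in estimator of the variance is consistent. This result underlies the confidence sets of Baccini \textsl{et al.} (2012).

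The only earlier proof known to us is the original one. It expresses the variance as a double sum of binomial probabilities, which are approximated by means of Osipov's non-uniform bound in the central limit theorem. It continues with a bound on tail sums, a consistency result resting on Beirlant and Einmahl (2010), a truncation theorem and a proof that the variance diverges. Finally, the double sum is compared with a Gaussian double integral. The passage to the estimator uses a uniform convergence of empirical frequencies which does not hold in general (see Section 5).

We avoid the analysis of the double sum altogether. We show that the index is approximately linear in the number of observations exceeding one deterministic level. The same proof applies to a bootstrap resample, and the plug-in estimator is the conditional variance of the resampled index, up to rounding and truncation. The two assertions of the theorem thus become two applications of the triangle inequality. The only probability estimates required are the inequalities of Markov and Chebyshev.

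The method comes from the theory of sample quantiles. The linear approximation is of the type introduced by Bahadur (1966), and the monotonicity argument which gives it in probability is due to J.~K. Ghosh (1971). Exact binomial expressions for the bootstrap variance of the median go back to Maritz and Jarrett (1978) and Efron (1979). Its consistency was proved through tail bounds and uniform integrability by M.~Ghosh \textsl{et al.} (1984). From Pratelli \textsl{et al.} (2012) we borrow the idea of writing the index as a sum of nested indicators. None of the results of these papers is assumed here.

Section 2 collects the definitions, Section 3 gives the linear approximation, and Section 4 gives the main theorem. Section 5 contains two examples. The proofs are in the Appendix.

\section{Definitions and elementary facts}

Let $X$ be a nonnegative random variable whose survival function $S(x)=P(X>x)$ is positive for every real $x$, and let $X_1,\ldots,X_n$ be independent copies of $X$. The theoretical and the empirical $h$-index are
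\[
h_n=\sup\{x\geq0: nP(X\geq x)\geq x\},\qquad
\widehat H_n=\sup\{x\geq0:\#\{i:X_i\geq x\}\geq x\}.
\]
Given the sample, let $X_1^*,\ldots,X_n^*$ be drawn from it uniformly with replacement, and let $\widehat H_n^*$ be their empirical $h$-index. The symbols $P^*$, $E^*$ and $\Var^*$ are conditional on the sample, whereas $P$, $E$, $\Var$ and the spaces $L^p$ refer to the joint law of the sample and the resample. Omitting $n$ from the notation, for real $x$ we put
\[
N(x)=\#\{i:X_i>x\},\qquad N^*(x)=\#\{i:X_i^*>x\},\qquad m(x)=nS(x).
\]

Each index is the point where the corresponding function crosses the diagonal. More precisely, for every real $x$,
\begin{equation}\label{cross}
h_n>x\iff m(x)>x,\qquad \widehat H_n>x\iff N(x)>x,
\end{equation}
and likewise for $\widehat H_n^*$ and $N^*$. This is trivial for $x<0$. For $x\geq0$, the inequality $h_n>x$ means that $nP(X\geq y)\geq y$ for some $y>x$. This implies $m(x)>x$, and the converse follows by letting $y\downarrow x$. The other two cases are the same statement for empirical laws.

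Since $m$ is nonincreasing, \eqref{cross} gives
\begin{equation}\label{sides}
m(x)\geq h_n\ \text{ if }x<h_n,\qquad m(x)\leq h_n\ \text{ if }x\geq h_n .
\end{equation}
We have $h_n\to\infty$ by \eqref{cross}, and hence $h_n/n\leq S(h_n-1)\to0$. By \eqref{sides}, the increasing function $g(x)=x-m(x)$ has the sign of $x-h_n$ for $x\neq h_n$, and for all $x$
\begin{equation}\label{gap}
|g(x)|=|x-h_n|+|m(x)-h_n| .
\end{equation}

Finally, let $\nu$ be the number of points of the sample, or of the resample, which fall in a fixed interval $J$, and let $\mu=nP(X\in J)$. In both cases
\begin{equation}\label{count}
E[\nu]=\mu,\qquad \Var[\nu]\leq2\mu,\qquad
E\big[e^{\lambda(\nu-\mu)}\big]\leq e^{2\mu\lambda^2}\quad\text{for }|\lambda|\leq\lambda_0,
\end{equation}
where $\lambda_0>0$ is an absolute constant. Indeed, the sample count is binomial, so its variance is at most $\mu$ and its moment generating function is at most $e^{\mu\phi(\lambda)}$, where $\phi(\lambda)=e^\lambda-1$. The resample count is conditionally binomial, with mean equal to the sample count. By conditioning, its variance is at most $2\mu$ and its moment generating function is at most $e^{\mu\phi(\phi(\lambda))}$. It remains to note that $\phi(\lambda)\leq\phi(\phi(\lambda))=\lambda+\lambda^2+O(|\lambda|^3)$ as $\lambda\to0$.

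\section{Linear approximation of the empirical $h$-index}

For integer $j$, let $\psi(j)=S(j-1)-S(j)$. Our only assumption is condition (4.6) of Pratelli \textsl{et al.} (2012), namely that $\psi(k)>0$ for large $k$ and
\begin{equation}\label{cond}
\lim_{k\to\infty}\ \max_{j:\,|j-k|\leq M\sqrt k}\left|\frac{\psi(j)}{\psi(k)}-1\right|=0
\qquad\text{for every }M>0 .
\end{equation}
Put
\[
b_n=1+n\psi(\lfloor h_n\rfloor),\qquad \sigma_n=\frac{\sqrt{h_n}}{b_n}.
\]
The first result is deterministic. It says that $g$ has approximate slope $b_n$ near $h_n$, and that on the scale $\sigma_n$ it grows at least like a square root everywhere. The second fact is the reason why a local condition is enough to control a variance.

\begin{lem}\label{lem}
If \eqref{cond} holds, then $\sigma_n\to\infty$ and, for every real $t$,
\begin{equation}\label{local}
\frac{g(h_n+t\sigma_n)}{\sqrt{h_n}}\to t .
\end{equation}
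In particular, $m(h_n)/h_n\to1$. Moreover, for all sufficiently large $n$,
\begin{equation}\label{global}
\frac{|g(h_n+t\sigma_n)|}{\sqrt{h_n}}\geq\frac{\sqrt{|t|}}{2}\qquad\text{for all }|t|\geq1 .
\end{equation}
\end{lem}

We now compare the normalized index with a normalized count. Let
\[
U_n=\frac{\widehat H_n-h_n}{\sigma_n},\qquad Z_n=\frac{N(h_n)-m(h_n)}{\sqrt{h_n}},
\]
and define $U_n^*$ and $Z_n^*$ by replacing $\widehat H_n$ and $N$ with $\widehat H_n^*$ and $N^*$. The centerings remain deterministic.

\begin{thm}\label{lin}
If \eqref{cond} holds, then $U_n$ and $U_n^*$ have bounded fourth moments, and
\[
U_n-Z_n\to0,\qquad U_n^*-Z_n^*\to0\qquad\text{in }L^2 .
\]
\end{thm}

\section{The variance of the empirical $h$-index and its estimation}

Let $\widehat S_n=N/n$ and
\[
\widehat p_{j,n}=\sum_{y=j}^n\binom ny\widehat S_n(j-1)^y\big(1-\widehat S_n(j-1)\big)^{n-y}.
\]
With $L_n=\min(\lfloor3\widehat H_n\rfloor,n)$, the estimator proposed by Pratelli \textsl{et al.} (2012) is
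\begin{equation}\label{est}
\widehat V_n=\sum_{j=1}^{L_n}\widehat p_{j,n}(1-\widehat p_{j,n})
+2\sum_{l=2}^{L_n}\widehat p_{l,n}\sum_{j=1}^{l-1}(1-\widehat p_{j,n}).
\end{equation}
Since $N^*$ is integer-valued, \eqref{cross} shows that
\[
\widehat p_{j,n}=P^*(N^*(j-1)>j-1)=P^*(\widehat H_n^*>j-1).
\]
These events decrease with $j$. Hence, for $j\leq l$, the indicators of the $j$th and the $l$th event have conditional covariance $\widehat p_{l,n}(1-\widehat p_{j,n})$. It follows that
\begin{equation}\label{boot}
\widehat V_n=\Var^*[T_n],\qquad\text{where}\quad
T_n=\sum_{j=1}^{L_n}I_{\{\widehat H_n^*>j-1\}}=\min(\lceil\widehat H_n^*\rceil,L_n).
\end{equation}

Theorem \ref{lin} and identity \eqref{boot} lead to the main result. It contains Theorem 4.3 of Pratelli \textsl{et al.} (2012), in which the convergence \eqref{cons} is stated in probability.

\begin{thm}\label{main}
If \eqref{cond} holds, then, as $n\to\infty$,
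\begin{equation}\label{var}
\Var[\widehat H_n]\sim\sigma_n^2=\frac{h_n}{(1+n\psi(\lfloor h_n\rfloor))^2}
\end{equation}
and
\begin{equation}\label{cons}
\frac{\widehat V_n}{\Var[\widehat H_n]}\to1\qquad\text{in $L^1$, and hence in probability.}
\end{equation}
The same holds if $L_n$ is replaced by $n$ in \eqref{est}.
\end{thm}

Thus the truncation in \eqref{est} is not needed for consistency. Asymptotic normality plays no part in the proof, but it follows at once from the linear approximation, and it justifies the usual confidence intervals for $h_n$.

\begin{cor}\label{cor}
If \eqref{cond} holds, then $(\widehat H_n-h_n)/\widehat V_n^{1/2}$, defined as $0$ when $\widehat V_n=0$, converges in distribution to the standard normal law.
\end{cor}

\section{Two examples}

First, let $S(x)=\exp(-x^\tau)$ for $x\geq0$, with $0<\tau<1/2$. Then $\psi(j)\sim\tau j^{\tau-1}\exp(-j^\tau)$, and \eqref{cond} holds because $j^\tau-k^\tau\to0$ when $j-k=O(\sqrt k)$. The equation $nS(h_n)=h_n$ gives $h_n\sim(\log n)^{1/\tau}$ and $b_n\sim\tau\log n$, so that
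\[
\Var[\widehat H_n]\sim\tau^{-2}(\log n)^{1/\tau-2}.
\]
Here $\sigma_n=o(\sqrt{h_n})$. The obvious bound $|g(x)|\geq|x-h_n|$ controls the index only on the scale $\sqrt{h_n}$, and this is why \eqref{global} is needed.

Next, let $S(x)=(1+x)^{-\alpha}$ for $x\geq0$, with $\alpha>0$. Then $\psi(j)\sim\alpha j^{-\alpha-1}$, so \eqref{cond} holds. We have $h_n\sim n^{1/(1+\alpha)}$ and $b_n\to1+\alpha$, so that
\[
\Var[\widehat H_n]\sim(1+\alpha)^{-2}\,n^{1/(1+\alpha)} .
\]
Let $\widehat\psi_n(j)=\widehat S_n(j-1)-\widehat S_n(j)$. In this example the binomial variable $n\widehat\psi_n(\lfloor h_n\rfloor)$ converges in distribution to the Poisson law with mean $\alpha$. Hence $(1+n\widehat\psi_n(j))/b_n$ does not tend to $1$ in probability even at $j=\lfloor h_n\rfloor$, and the uniform convergence invoked in Section A.6 of the arXiv version of Pratelli \textsl{et al.} (2012) fails. Their conclusion is nevertheless correct, by Theorem \ref{main}. Our proof uses increments of $N$ over intervals whose length is of order $\sigma_n$, and never the individual frequencies.

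\appendix
\section{Appendix}

We write $h$, $b$, $\sigma$, $U$, $Z$ and $T$ without the index $n$, and likewise for starred quantities.

\subsection{Proof of Lemma \ref{lem}}

Let $u=u_n$ be any real sequence with $u=O(\sqrt h)$. By \eqref{cond},
\[
m(j-1)-m(j)=n\psi(j)=(b-1)(1+o(1))
\]
uniformly over the integers $j$ with $|j-h|\leq|u|+2$. Since $m$ is monotone, $m(h+u)$ differs from $m(\lfloor h+u\rfloor)$ by $O(b-1)$. By \eqref{sides}, $h$ lies between $m(\lfloor h\rfloor+1)$ and $m(\lfloor h\rfloor-1)$, so it differs from $m(\lfloor h\rfloor)$ by $O(b-1)$. Summing the increments between $\lfloor h\rfloor$ and $\lfloor h+u\rfloor$, we get
\begin{equation}\label{incr}
h-m(h+u)=(b-1)\big(u+o(|u|)+O(1)\big).
\end{equation}
The left side is at most $h$, so the choice $u=M\sqrt h$ gives $\limsup_n(b-1)/\sqrt h\leq1/M$ for every $M>0$. Thus $b=o(\sqrt h)$, that is, $\sigma\to\infty$. Adding $u$ to both sides of \eqref{incr} yields
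\begin{equation}\label{slope}
g(h+u)=b\big(u+o(|u|)+O(1)\big).
\end{equation}
As $\sigma\leq\sqrt h$, we may take $u=t\sigma$, which proves \eqref{local}. The case $t=0$ gives $m(h)/h\to1$.

Since $\sigma\to\infty$ and the sequence $u$ in \eqref{slope} is arbitrary, for large $n$ we have
\[
|g(h+u)|\geq b|u|/2\qquad\text{whenever }\sigma\leq|u|\leq\sqrt h .
\]
With $u=t\sigma$, this proves \eqref{global} when $|t|\sigma\leq\sqrt h$. When $|t|\sigma>\sqrt h$, the quantity $|g(h+t\sigma)|$ is at least $b\sqrt h/2$ by monotonicity, and at least $|t|\sigma$ by \eqref{gap}. Multiplying these two bounds gives $g(h+t\sigma)^2\geq h|t|/2$, and \eqref{global} follows. \qed

\subsection{Proof of Theorem \ref{lin}}

We use no properties of $(\widehat H_n,N)$ other than \eqref{cross} and \eqref{count}, so the proof applies word for word to $(\widehat H_n^*,N^*)$. For real $t$, write $x=h+t\sigma$ and $W(t)=(N(x)-x)/\sqrt h$. By \eqref{cross},
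\begin{equation}\label{switch}
U>t\iff W(t)>0\iff N(x)-m(x)>g(x).
\end{equation}

\emph{Moments.} Let $n$ be so large that \eqref{global} holds and $\sqrt h\geq\max(4,1/\lambda_0)$. Apply Markov's inequality with \eqref{count} and $\lambda=\pm1/\sqrt h$. By \eqref{switch}, both $P(U>t)$ for $t\geq1$ and $P(U\leq t)$ for $t\leq-1$ are at most
\[
\exp\left(\frac{2m(x)}{h}-\frac{|g(x)|}{\sqrt h}\right)
\leq\exp\left(2-\frac{|g(x)|}{2\sqrt h}\right)
\leq\exp\left(2-\frac{\sqrt{|t|}}{4}\right).
\]
The first inequality uses $m(x)\leq h+|g(x)|$, which follows from \eqref{gap}, and the second uses \eqref{global}. Hence $U$ has bounded fourth moments. So does $Z$, because \eqref{count} and $m(h)\leq h$ give $E[e^{\pm Z}]\leq e^2$. Thus $(U-Z)^2$ is uniformly integrable, and it remains to show that $U-Z\to0$ in probability.

\emph{Convergence in probability.} Fix $t$. The mean of $W(t)-Z$ is $-g(x)/\sqrt h$, which tends to $-t$ by \eqref{local}. Up to sign, $N(x)-N(h)$ is the number of points in an interval, so \eqref{count}, \eqref{gap} and \eqref{local} give
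\[
\Var[W(t)-Z]\leq\frac{2|m(x)-m(h)|}{h}\leq\frac{2|g(x)|+2|g(h)|}{h}\to0 .
\]
Therefore $W(t)-(Z-t)\to0$ in probability.

Now fix $\varepsilon,K>0$, and let $F$ be the finite set of multiples of $\varepsilon$ in $[-K-2\varepsilon,K+2\varepsilon]$. With probability tending to one, $|W(t)-(Z-t)|<\varepsilon$ for all $t\in F$. If this occurs and $|Z|\leq K$, choose $s,t\in F$ with
\[
Z-2\varepsilon\leq s\leq Z-\varepsilon,\qquad Z+\varepsilon\leq t\leq Z+2\varepsilon .
\]
Then $W(s)>0>W(t)$, so $s<U\leq t$ by \eqref{switch}. Since $E[Z^2]\leq2$, it follows that
\[
\limsup_nP(|U-Z|>2\varepsilon)\leq\limsup_nP(|Z|>K)\leq2/K^2 .
\]
Letting $K\to\infty$ completes the proof. \qed

\subsection{Proof of Theorem \ref{main}}

By the triangle inequality, the standard deviations of two random variables differ by at most their $L^2$ distance. Since $N(h)$ is binomial,
\[
\Var[Z]=\frac{m(h)}{h}\,(1-S(h))\to1 .
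\]
Theorem \ref{lin} then gives $\Var[U]\to1$, which is \eqref{var}.

For the estimator we use \eqref{boot}. Since $\widehat H_n^*\leq n$, for either choice of $L_n$ we have
\[
|T-\widehat H_n^*|\leq1+(\widehat H_n^*-3\widehat H_n)_+ .
\]
As $h/\sigma\geq\sqrt h$ and $(y-a)_+\leq y^2/a$ for $a>0$, it follows that
\[
\frac{|T-\widehat H_n^*|}{\sigma}
\leq\frac1\sigma+\left(U^*-3U-\frac{2h}{\sigma}\right)_+
\leq\frac1\sigma+\frac{(U^*-3U)^2}{2\sqrt h}.
\]
This tends to $0$ in $L^2$, because $U$ and $U^*$ have bounded fourth moments. Hence, by Theorem \ref{lin}, $R=(T-h)/\sigma-Z^*$ tends to $0$ in $L^2$. Applying the triangle inequality conditionally on the sample, and then taking expectations, we obtain
\[
E\Big[\big(\widehat V_n^{1/2}/\sigma-\Var^*[Z^*]^{1/2}\big)^2\Big]\leq E\big[E^*[R^2]\big]=E[R^2]\to0 .
\]
Since $N^*(h)$ is conditionally binomial,
\[
\Var^*[Z^*]=\frac{N(h)}{h}-\frac hn\left(\frac{N(h)}{h}\right)^2 .
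\]
This tends to $1$ in $L^1$, because $h/n\to0$ and $N(h)/h=m(h)/h+Z/\sqrt h\to1$ in $L^2$. Its square root therefore tends to $1$ in $L^2$, and so does $\widehat V_n^{1/2}/\sigma$. Thus $\widehat V_n/\sigma^2\to1$ in $L^1$, and \eqref{cons} follows from \eqref{var}. \qed

\subsection{Proof of Corollary \ref{cor}}

The binomial variable $N(h)$ has variance asymptotic to $h\to\infty$, so $Z$ is asymptotically standard normal by the central limit theorem. Since $U-Z\to0$ and $\widehat V_n/\sigma^2\to1$ in probability, the result follows from Slutsky's lemma. \qed

\end{document}
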